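\documentclass[11pt]{article}
\usepackage{fullpage}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\N}{\mathbb{N}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\1}{\mathbf{1}}
\newcommand{\Z}{\mathcal{Z}}
\newcommand{\bS}{\mathbb{S}}

\begin{document}

\title{A Short Proof of the Scaling Limit of $\Lambda$-Coalescents\\ Near Time Zero}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\c{S}eng\"ul proved that the Evans space of a strongly regularly varying $\Lambda$-coalescent, magnified around a fixed particle, converges in the pointed Gromov--Hausdorff sense. We give a short proof of this theorem. The blocks are placed in a row, with the tagged block first, so that only neighbours merge. The coalescent and its limit are then obtained by thinning one Poisson process, and with high probability they agree exactly near the front of the row. This also shows that at any fixed resolution the convergence holds in total variation.
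\end{abstract}

\section{Introduction}
\subsection{Statement of the main results}

Let $\Lambda$ be a finite measure on $[0,1]$. The $\Lambda$-coalescent $\Pi=(\Pi(t):t\geq0)$ of \cite{Pit99,Sag99} is a right-continuous Markov process on the partitions of $\N$, started from singletons. Among $n$ blocks, a merger of $k\in\{2,\dots,n\}$ uniformly chosen blocks occurs at rate
\[
\gamma_{n,k}=\binom nk\int_0^1p^{k-2}(1-p)^{n-k}\,\Lambda(dp).
\]
We set $\gamma_{n,k}=0$ for $k>n$. Following \cite{Sen13}, we call $\Lambda$ an SRV$(\alpha)$ measure, for $\alpha\in(1,2)$, if
\[
\Lambda(dp)=f(p)\,dp,\qquad f(p)\sim A_\Lambda p^{1-\alpha}\quad\text{as }p\to0,
\]
for some $A_\Lambda>0$. The term SRV$(2)$ is reserved for the unit mass at $0$, which gives Kingman's coalescent.

Write $\delta(i,j)$ for the first time at which $i$ and $j$ share a block. The completion $(E,\delta)$ of $(\N,\delta)$ is an ultrametric space, called the Evans space after \cite{Eva00}. Our purpose is to give a simpler proof of the following result, which is \cite[Theorem 1.1]{Sen13}.

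\begin{thm}[\c{S}eng\"ul]\label{thm:main}
Let $\Lambda$ be SRV$(\alpha)$ with $\alpha\in(1,2]$. There is a random proper pointed ultrametric space $(\bS,d_\bS,o)$ such that, for every $i\in\N$,
\[
(E,\epsilon^{-1}\delta,i)\to(\bS,d_\bS,o)\qquad\text{as }\epsilon\to0,
\]
weakly for the pointed Gromov--Hausdorff metric.
\end{thm}

We construct the limit explicitly. For integers $k\geq2$ and $x\geq1$ put
\[
q_k=\begin{cases}\dfrac{\alpha\,\Gamma(k-\alpha)}{\Gamma(2-\alpha)\,k!}&\text{if }\alpha<2,\\[2mm] \1_{\{k=2\}}&\text{if }\alpha=2,\end{cases}
\qquad\qquad
w(k,x)=\begin{cases}k&\text{if }x=1,\\ 1&\text{if }x\geq2.\end{cases}
\]
Since $q_k=O(k^{-1-\alpha})$, we have $\sum_kkq_k<\infty$. Consider a row of blocks in positions $1,2,\dots$. A \emph{$(k,x)$-merger} unites the blocks in positions $x,\dots,x+k-1$ and closes the gap. Thus it fixes each position $j\leq x$, and sends $j>x$ to $\max(x,j-k+1)$. In particular,
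\begin{equation}\label{eq:local}
\text{a block never moves right, and from position $j$ it is moved only by mergers with $x<j$.}
\end{equation}

Let $\Xi$ be a Poisson process of points $(t,k,x)$, $t>0$, with intensity $w(k,x)q_k\,dt/t$. For each point, perform a $(k,x)$-merger in an infinite row at time $t$. Let $\phi_{s,t}(j)$ be the position at time $t$ of the block that is in position $j$ at time $s\in(0,t]$. This is well defined by \eqref{eq:local}, since only finitely many points with $x<j$ have their time in $(s,t]$. The limit is the space of trajectories that reach the front:
\begin{gather*}
\bS=\{y:(0,\infty)\to\N\ :\ y(t)=\phi_{s,t}(y(s))\text{ for all }s<t,\text{ and }y(t)=1\text{ for large }t\},\\
d_\bS(y,y')=\inf\{t>0:y(t)=y'(t)\},\qquad o\equiv1.
\end{gather*}

Theorem \ref{thm:main} will follow from a sharper local statement. Let $X$ be a proper pointed ultrametric space and $0<a<b$. The closed ball of radius $b$ about the root is a disjoint union of finitely many closed balls of radius $a$. These balls are the points of a finite metric space $X^{a,b}$, which we call a \emph{window} of $X$. The distance between two different balls is the common distance between their points, and the root is the ball containing the root of $X$. Spaces are always taken up to root-preserving isometry.

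\begin{thm}\label{thm:window}
In the setting of Theorem \ref{thm:main}, let $X_\epsilon=(E,\epsilon^{-1}\delta,i)$. For all $0<a<b$, the law of $X_\epsilon^{a,b}$ converges in total variation to the law of $\bS^{a,b}$ as $\epsilon\to0$.
\end{thm}

We also recover \cite[Theorem 1.2]{Sen13}. For $r\in[0,1)$, count the blocks of $\Pi((1-r)\epsilon)$ that lie in the block of $1$ in $\Pi(\epsilon)$, and let $\Z_\epsilon(r)$ be the c\`adl\`ag version of this count.

\begin{cor}\label{cor:Z}
As $\epsilon\to0$, $\Z_\epsilon$ converges to the Markov process started from $1$ with generator
\[
L_rg(i)=\frac1{1-r}\sum_{j\geq1}(i+j)\,q_{j+1}\,[g(i+j)-g(i)].
\]
The convergence holds in total variation on $[0,R]$ for each $R<1$, and hence in the Skorokhod sense on $[0,1)$.
\end{cor}

\begin{rem}
For $\alpha<2$, the generator printed in \cite{Sen13} has the prefactor $A_\Lambda\Gamma(2-\alpha)/\alpha$ where ours has $\alpha/\Gamma(2-\alpha)$. The limit cannot depend on $A_\Lambda$, because multiplying $\Lambda$ by a constant only rescales $\delta$, and this is absorbed by $\epsilon$. The correction does not affect the statement of Theorem \ref{thm:main}.
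\end{rem}

Apart from exchangeability and the Markov property, we use one known fact about $\Pi$. Let $N(t)$ be its number of blocks, and put $c=A_\Lambda\Gamma(2-\alpha)/\alpha$ if $\alpha<2$ and $c=1/2$ if $\alpha=2$. Then
\begin{equation}\label{eq:speed}
c\,t\,N(t)^{\alpha-1}\to1\qquad\text{almost surely as }t\to0.
\end{equation}
See \cite[Theorem 1.1]{BBS08} for $\alpha<2$ and \cite[Section 4.2]{Ald99} for $\alpha=2$. The proof in \cite{Sen13} takes the same input, in the $L^2$ form of \cite{BBL10}. It then follows $\Z_\epsilon$, which runs against the time direction of the coalescent. This requires estimates on reversed transition probabilities, an approximate martingale problem and a tightness argument, after which the metric space is rebuilt from the counting process. Here the coalescent only runs forwards and the spaces themselves are coupled, so these steps are not needed.

Several of our ingredients have a history. Foutel-Rodier, Lambert and Schertzer \cite{FLS21} represent $\Lambda$-coalescents by rows in which all groups of $k$ neighbours merge at the same rate. Lemma \ref{lemma:row} is a variant of their representation with the tagged block pinned at the front. For Kingman's coalescent, Lambert and Schertzer \cite[Section 3.2]{LS19} use an ordered representation to obtain a Poisson limit at small scales. The weight $w(k,1)=k$ is the size-biasing of a spine decomposition, already present in the description of the limit in \cite{Sen13}, and \eqref{eq:local} plays the same role as in the lookdown construction \cite{DK99}. The numbers $q_k$ appear as the limiting law of merger sizes in \cite[Lemma 4]{BL06}. Coupling by thinning a Poisson process is a standard device.

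\subsection{Directions for further research}

Our coupling does not record the frequencies of blocks. For Kingman's coalescent, \cite[Theorem 1.3]{Sen13} includes them, by a separate argument with Brownian excursions that we do not revisit. It is natural to ask whether the row can also be used for the measured convergence with $\alpha<2$, a question raised in that paper.

\subsection{Outline of the paper}

Section \ref{sec:metric} relates windows to the Gromov--Hausdorff metric. Theorem \ref{thm:window} is proved in Section \ref{sec:window}, for all $\alpha\in(1,2]$ at once. Theorem \ref{thm:main} and Corollary \ref{cor:Z} are deduced in Section \ref{sec:main}. We write $[n]=\{1,\dots,n\}$.

\section{Convergence of metric spaces}\label{sec:metric}

For two compact pointed metric spaces, let $d_{cGH}$ be the infimum, over isometric embeddings into a common space, of the larger of the Hausdorff distance and the distance between the roots. A space is proper if its closed balls are compact, in which case it is also complete and separable. Writing $B_X(r)$ for the closed ball of radius $r$ about the root, the pointed Gromov--Hausdorff metric on proper spaces is
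\[
d_{GH}(X,Y)=\sum_{n\geq1}2^{-n}\big(1\wedge d_{cGH}(B_X(n),B_Y(n))\big).
\]

Let $X$ be proper, pointed and ultrametric. Pick one point from each of the balls forming $X^{a,b}$, taking the root from its own ball. This embeds $X^{a,b}$ isometrically in $X$. For $a\leq r\leq b$, the ball $B_X(r)$ is a union of some of these balls, so
\begin{equation}\label{eq:ball}
d_{cGH}\big(B_X(r),B_{X^{a,b}}(r)\big)\leq a.
\end{equation}
Consequently, for every integer $b\geq2$,
\begin{equation}\label{eq:approx}
d_{GH}(X,X^{1/b,b})\leq b^{-1}+2^{-b}.
\end{equation}

In the Evans space, the closed balls of radius $t>0$ are the closures of the blocks of $\Pi(t)$. Indeed, each such ball is open and so meets $\N$, and $\delta(i,j)\leq t$ exactly when $i$ and $j$ share a block of $\Pi(t)$. Hence $E$ is compact, as $N(t)<\infty$. Moreover, $X_\epsilon^{a,b}$ consists of the blocks of $\Pi(\epsilon a)$ that lie in the block of $i$ at time $\epsilon b$, and the distance between two of them is their merging time divided by $\epsilon$.

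\section{SRV(\texorpdfstring{$\alpha$}{a}) Case}
\subsection{Proof of Theorem \ref{thm:window}}\label{sec:window}

\subsubsection*{Outline of the proof}

Lemma \ref{lemma:limit} shows that a window of $\bS$ involves only finitely many positions of the infinite row. Lemma \ref{lemma:row} writes the coalescent as a finite row in which $(k,x)$-mergers have rate $w(k,x)\gamma_{n,k}/n$. By \eqref{eq:speed} and Lemma \ref{lemma:rates}, these rates approach $w(k,x)q_k/t$ once time is rescaled. We then drive both rows by the same Poisson process.

\begin{lemma}\label{lemma:limit}
Almost surely, $\bS$ is a proper ultrametric space and the following holds for all $0<a<b$. The set $\{j:\phi_{a,b}(j)=1\}$ equals $[Z(a,b)]$ for some finite $Z(a,b)$. The window $\bS^{a,b}$ is this set, rooted at $1$, with distance $\inf\{t\geq a:\phi_{a,t}(j)=\phi_{a,t}(j')\}$ between $j\neq j'$.
\end{lemma}

\begin{proof}
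Like a single merger, each map $\phi_{s,t}$ fixes $1$ and has increments in $\{0,1\}$. So $\{j:\phi_{s,b}(j)=1\}$ is an initial segment of $\N$ that grows with $b$, and it is enough to prove finiteness for integer $b$.

Let $s$ decrease from $b$. The preimage of $[i]$ under a $(k,x)$-merger is $[i]$ if $x>i$. If $x\leq i$ it is $[i+k-1]$, the block in position $x$ being split into $k$. In the time variable $\log(b/s)$ the process $\Xi$ is homogeneous, so the segment evolves as a branching process: the first block splits into $k$ at rate $kq_k$, and every other block at rate $q_k$. As $\sum kq_k<\infty$, the first block sheds finitely many blocks in bounded time. Each of them starts a continuous-time Galton--Watson process with finite mean offspring, and such a process does not explode \cite[Chapter III]{AN72}. Thus $Z(s,b)<\infty$ for all $s>0$.

Trajectories are right-continuous and stay together once they meet. Hence $d_\bS$ is an ultrametric, and for $t>0$ we have $d_\bS(y,y')\leq t$ if and only if $y(t)=y'(t)$. The closed balls of radius $a$ in $B_\bS(b)$ are therefore labelled by the value $y(a)\in[Z(a,b)]$. Every value occurs. Indeed, for $s<t\leq b$ the map $\phi_{s,t}$ skips no integer and sends $Z(s,b)+1$ beyond $Z(t,b)$, so it maps $[Z(s,b)]$ onto $[Z(t,b)]$, and we may choose successive preimages at the times $a/2,a/3,\dots$. This identifies the window.

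Finally, any sequence in $B_\bS(b)$ has a diagonal subsequence along which $y(b/m)$ is eventually constant for each $m\in\N$. This subsequence converges in $d_\bS$ to its pointwise limit, which lies in $B_\bS(b)$. So $\bS$ is proper.
\end{proof}

The windows of $\bS$ are measurable functions of $\Xi$, and by \eqref{eq:approx} so is $\bS$. The next lemma explains the choice of the weights $w$.

\begin{lemma}\label{lemma:row}
Place $\{1\},\dots,\{n_0\}$ in a row, with $\{1\}$ first and the others in uniformly random order. Whenever $n$ blocks are present, perform each $(k,x)$-merger with $x+k-1\leq n$ at rate $w(k,x)\gamma_{n,k}/n$. If the order is forgotten, the resulting process is the $\Lambda$-coalescent on $[n_0]$.
\end{lemma}

\begin{proof}
We show by induction over the jumps that each jump has the right law and that, given the unordered history, the blocks behind the first are in uniform order. Suppose the order is uniform and there are $n$ blocks. Since $\sum_{x=1}^{n-k+1}w(k,x)=n$, mergers of $k$ blocks have total rate $\gamma_{n,k}$, whatever the order.

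Condition on the time and size $k$ of the next merger. Fix a set $J$ of $k$ blocks, and an order $\sigma$ of the blocks present after merging $J$, with the block of $1$ first. Let $x$ be the position of the new block in $\sigma$. The outcome $(J,\sigma)$ arises from $k!$ old orders if $x\geq2$, and from $(k-1)!$ if $x=1$. In both cases its probability is
\[
\frac{k!/w(k,x)}{(n-1)!}\cdot\frac{w(k,x)}n=\frac{k!}{n!}.
\]
This does not depend on $(J,\sigma)$. So $J$ is uniform, and $\sigma$ is uniform given $J$.
\end{proof}

\begin{lemma}\label{lemma:rates}
As $n\to\infty$,
\[
\Delta_n:=\sum_{k\geq2}k\left|\frac{\gamma_{n,k}}{cn^\alpha}-q_k\right|\to0.
\]
\end{lemma}

\begin{proof}
If $\alpha=2$ then $\Delta_n=2/n$. Let $\alpha<2$. When the density is exactly $A_\Lambda p^{1-\alpha}$, the beta integral gives the rates
\[
\gamma^*_{n,k}=c\,q_k\,\frac{\Gamma(n+1)}{\Gamma(n+1-\alpha)},\qquad2\leq k\leq n.
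\]
The claim holds for these, because the last ratio is asymptotic to $n^\alpha$ and $\sum kq_k<\infty$. In general, given $\eta>0$, choose $p_0>0$ with $|f(p)-A_\Lambda p^{1-\alpha}|\leq\eta A_\Lambda p^{1-\alpha}$ on $(0,p_0)$. Since a binomial$(n,p)$ variable has mean $np$,
\[
\sum_kk|\gamma_{n,k}-\gamma^*_{n,k}|\leq\eta\sum_kk\gamma^*_{n,k}+\frac n{p_0}\int_{p_0}^1|f(p)-A_\Lambda p^{1-\alpha}|\,dp.
\]
Dividing by $cn^\alpha$ and using $\alpha>1$, we get $\limsup_n\Delta_n\leq\eta\sum kq_k$. Now let $\eta\to0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:window}]
By exchangeability we may take $i=1$. Let $\mathcal P$ be a Poisson process of points $(t,k,x,u)$, with $t,u>0$, of intensity $w(k,x)\,dt\,du$. The infinite row \emph{accepts} a point, and performs a $(k,x)$-merger at time $t$, if $u\leq q_k/t$. The accepted points give a copy of $\Xi$, from which we build $\bS$.

At time $a$, start a finite row whose length is distributed as $N(\epsilon a)$ and is independent of $\mathcal P$. For $t>a$ let $n_t$ be its length just before time $t$. This row accepts the point $(t,k,x,u)$ if
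\[
u\leq h_t(k,x):=\epsilon\,\frac{\gamma_{n_t,k}}{n_t}\,\1_{\{x+k-1\leq n_t\}}.
\]
By Lemma \ref{lemma:row} and the Markov property of $\Pi$ at time $\epsilon a$, the finite row is, up to labels, a copy of $(\Pi(\epsilon t):t\geq a)$ with the block of $1$ in front. So $(n_t)$ has the law of $(N(\epsilon t-))$. Let $T_\epsilon$ be the set of its initial blocks that are in position $1$ at time $b$, rooted at the first block and metrised by merging times. Then $T_\epsilon$ has the law of $X_\epsilon^{a,b}$, and it suffices to show that $\P(T_\epsilon\neq\bS^{a,b})\to0$.

Fix $M\in\N$. Call a point of $\mathcal P$ \emph{bad} if $a<t\leq b$, $x\leq M$ and exactly one of the two rows accepts it. Bad points arrive at the predictable rate
\[
D_t=\sum_{x\leq M}\sum_{k\geq2}w(k,x)\left|h_t(k,x)-\frac{q_k}t\right|.
\]
Put $\rho_t=c\,\epsilon t\,n_t^{\alpha-1}$, so that $\epsilon\gamma_{n_t,k}/n_t=(\rho_t/t)\,\gamma_{n_t,k}/(cn_t^\alpha)$. Using $w(k,x)\leq k$, we find
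\[
D_t\leq\frac Ma\Big(\rho_t\Delta_{n_t}+|\rho_t-1|\sum_kkq_k+\sum_{k>n_t-M}kq_k\Big).
\]
By \eqref{eq:speed}, as $\epsilon\to0$ we have $\rho_t\to1$ and $n_t\to\infty$, uniformly over $t\in(a,b]$, in probability. Lemma \ref{lemma:rates} then gives $\sup_{a<t\leq b}D_t\to0$ in probability. For $\eta>0$, the compensation formula shows that the expected number of bad points at times when $D_t\leq\eta$ is $\E\int_a^bD_t\1_{\{D_t\leq\eta\}}\,dt\leq\eta b$. Therefore
\[
\P(\text{there is a bad point})\leq\eta b+\P\Big(\sup_{a<t\leq b}D_t>\eta\Big).
\]
As $\eta$ is arbitrary, the left side tends to $0$ with $\epsilon$.

Suppose that there is no bad point, that the finite row starts with at least $M$ blocks, and that $Z(a,b)<M$. By \eqref{eq:local}, the blocks in positions $1,\dots,M$ at time $a$ move identically in the two rows until time $b$. The $M$th of them does not reach position $1$ by then, so in neither row does any block behind it. By Lemma \ref{lemma:limit}, $T_\epsilon=\bS^{a,b}$. Hence
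\[
\limsup_{\epsilon\to0}\P(T_\epsilon\neq\bS^{a,b})\leq\P(Z(a,b)\geq M),
\]
and the right side tends to $0$ as $M\to\infty$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}\label{sec:main}

Let $F$ be bounded and $1$-Lipschitz for $d_{GH}$. For every integer $b\geq2$, \eqref{eq:approx} gives
\[
|\E F(X_\epsilon)-\E F(\bS)|\leq2(b^{-1}+2^{-b})+\big|\E F(X_\epsilon^{1/b,b})-\E F(\bS^{1/b,b})\big|.
\]
By Theorem \ref{thm:window} the last term vanishes as $\epsilon\to0$. Letting $b\to\infty$ shows that $\E F(X_\epsilon)\to\E F(\bS)$, which is the required weak convergence. With \eqref{eq:ball} in place of \eqref{eq:approx}, the same argument shows that $B_{X_\epsilon}(r)\to B_\bS(r)$ weakly for every real $r>0$.\qed

\begin{proof}[Proof of Corollary \ref{cor:Z}]
Take $i=1$ and $0<a<1-R$. On $[0,R]$, the process $\Z_\epsilon$ is the c\`adl\`ag version of the number of closed balls of radius $1-r$ in $X_\epsilon^{a,1}$. By Theorem \ref{thm:window} it converges in total variation to the c\`adl\`ag version of $Z(1-r,1)$. By the proof of Lemma \ref{lemma:limit}, the latter is a Markov process that jumps from $i$ to $i+k-1$ at rate
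\[
\sum_{x\leq i}\frac{w(k,x)q_k}{1-r}=\frac{(i+k-1)q_k}{1-r}.\qedhere
\]
\end{proof}

\end{document}
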